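\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\trg}{trg}
\DeclareMathOperator{\detg}{detg}
\newcommand{\UOSp}{\mathit{UOSp}}
\newcommand{\USp}{\mathit{USp}}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\begin{document}

\title{Recursion for Supermatrix Bessel Functions --- A Short Derivation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Guhr--Kohler recursion formula for the Bessel
functions of the unitary orthosymplectic supergroup, including its explicit
measure, in all dimensions. The fermionic eigenvalues are inserted one at a
time. Each insertion takes one partial fraction decomposition and one
integration by parts. No Gelfand--Tzetlin equations have to be solved in
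superspace, no Berezinian has to be computed, and no boundary terms occur.
\end{abstract}

\section{Introduction}
\label{intro}

Guhr and Kohler found a recursion in the matrix dimension for matrix Bessel
functions, first in ordinary space~\cite{GK1} and then for the supergroup
$\UOSp(k_1/2k_2)$~\cite{GK2}. It replaces a group integral by integrals over
the eigenvalues of successive corners of a matrix, the radial
Gelfand--Tzetlin coordinates. They later extended the formula to construct
eigenfunctions of Calogero--Moser--Sutherland type operators with a continuous
coupling parameter~\cite{KG}.

In ordinary space, the measure in the recursion goes back to Dixon~\cite{Dix}
and Anderson~\cite{And}; see Forrester and Rains~\cite{FR} for its relation to
matrix corners. In superspace, the measure is the hard part of the proof. In
Ref.~\cite{GK2}, a coupled system of equations, some of them singular, is
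solved in a small dimension. The general solution is then guessed and checked
by substitution. For the Berezinian of the resulting change of variables, the
reader is referred to Guhr's method for the unitary supergroup~\cite{GGT}.
Possible boundary terms~\cite{ROT} require a further discussion.

Here, we replace these steps by one lemma. The observation behind it is that,
for $\eta^2=0$,
\begin{equation}
\left(\frac{z-y}{z-y-\eta}\right)^2=1+\frac{2\eta}{z-y}\ .
\label{idea}
\end{equation}
Thus, a nilpotent shift of a doubly degenerate eigenvalue produces a simple
pole, and this tells us how to extend a supervector by one pair of
anticommuting components. The weight of the extension follows from an
integration by parts in flat space. Trading Grassmann integrals for
derivatives is a familiar device, see for example Ref.~\cite{KKG}. The
reduction of the group integral to its first column is taken over from
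Ref.~\cite{GK2}, but we prove it again and assume no result of that work.

We fix the notation in Sec.~\ref{defs}. The formula is stated and proved in
Sec.~\ref{rec} and illustrated in Sec.~\ref{ex}. We conclude in
Sec.~\ref{sum}. Three standard facts, on which the original derivation also
relies, are proved in the appendices.

\section{Supermatrix Bessel Functions}
\label{defs}

We work over finitely generated complex Grassmann algebras~\cite{BER}. The
\emph{body} of a quantity is what remains when all generators are set to zero.
Functions of arguments shifted by nilpotents are defined by their terminating
Taylor series. As usual in Berezin integration, $\alpha$ and $\alpha^*$ are
independent generators. We write $|\alpha|^2=\alpha^*\alpha$ and normalize
$\int|\alpha|^2d[\alpha]=1$.

A supervector of dimension $(k_1/2k_2)$ has the form
$v=(v_1,\ldots,v_{k_1},\alpha_1,\alpha_1^*,\ldots,\alpha_{k_2},\alpha_{k_2}^*)$,
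where the $v_p$ commute and have real bodies. Let $v^\dagger w$ be the
symmetric bilinear form with
\begin{equation}
v^\dagger v=\sum_{p=1}^{k_1}v_p^2+2\sum_{q=1}^{k_2}|\alpha_q|^2\ ,
\end{equation}
and let $X^\dagger$ be the adjoint of a supermatrix $X$ with respect to it.
The supergroup $\UOSp(k_1/2k_2)$ consists of the supermatrices $u$ with
$u^\dagger u=1$ and body in $O(k_1)\times\USp(2k_2)$. With its invariant
measure $d\mu(u)$, the supermatrix Bessel function is
\begin{equation}
\Phi_{k_12k_2}(s,r)=\int\exp\left(i\trg u^{-1}sur\right)d\mu(u)\ .
\label{phi}
\end{equation}
Here $\trg$ is the supertrace, and $\detg$ will denote the superdeterminant.
The first argument is
\begin{equation}
s=\diag(x_1,\ldots,x_{k_1},y_11_2,\ldots,y_{k_2}1_2)\ ,
\label{s}
\end{equation}
and $r=\diag(r_{11},\widetilde r)$ is a complex matrix of the same form. In
the notation of Ref.~\cite{GK2}, $x_p=s_{p1}$ and $y_q=is_{q2}$. The second
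form considered there, $c=-1$, is covered as well, because the integral is
unchanged under $(s,r)\to(-is,ir)$. We also use Eq.~\eqref{phi} for
non--diagonal $s$. It is then invariant under conjugation of $s$ by the group.

The first column $v$ of $u$ lies on the supersphere $v^\dagger v=1$. This
space carries the invariant measure (cf.~Ref.~\cite{CDS})
\begin{equation}
d\mu(v)=\delta(1-v^\dagger v)\,d[v]\ ,
\label{sphere}
\end{equation}
where $d[v]$ is flat. Locally, one can choose a group element $\gamma(v)$ with
first column $v$ and body in $O(k_1)\times\{1\}$, and one has
\begin{equation}
u=\gamma(v)\diag(1,h)\ ,\qquad d\mu(u)=d\mu(v)\,d\mu(h)\ ,\qquad
h\in\UOSp\bigl((k_1-1)/2k_2\bigr)\ ,
\label{fubini}
\end{equation}
see App.~\ref{appA}. Invariant measures are defined only up to constant
factors. We fix these by Eq.~\eqref{fubini} and by giving $\USp(2k_2)$ unit
volume.

\section{Supersymmetric Recursion Formula}
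\label{rec}

The result is formulated in Sec.~\ref{res}. In Sec.~\ref{deriv} we reduce it
to an integral over the supersphere, which is transformed to radial
coordinates in Sec.~\ref{inv}.

\subsection{Statement of the Result}
\label{res}

We introduce real variables $x_j'$, anticommuting variables $\xi_q,\xi_q^*$,
and the matrix
\begin{equation}
s'=\diag(x_1',\ldots,x_{k_1-1}',y_1'1_2,\ldots,y_{k_2}'1_2)\ ,\qquad
y_q'=y_q+|\xi_q|^2\ .
\label{sprime}
\end{equation}

\begin{theorem}[Guhr and Kohler]
Let $k_1\ge1$ and $k_2\ge0$. Let $x_1<\cdots<x_{k_1}$ be real, and let the
$y_q$ be commuting quantities whose complex bodies are distinct and lie outside
the interval $[x_1,x_{k_1}]$. Then
\begin{equation}
\Phi_{k_12k_2}(s,r)=\int d\mu(s',s)\,
\exp\bigl(i(\trg s-\trg s')r_{11}\bigr)\,
\Phi_{(k_1-1)2k_2}(s',\widetilde r)\ .
\label{main}
\end{equation}
The integration is over $x_j\le x_j'\le x_{j+1}$, $j=1,\ldots,k_1-1$, and over
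all $\xi_q,\xi_q^*$, with $d\mu(s',s)=\mu_B\,\mu_F\,\mu_{BF}\,d[\xi]\,d[x']$
and
\begin{equation}
\begin{gathered}
\mu_B=\frac{\prod_{j<l}(x_l'-x_j')}{\prod_{p,j}|x_p-x_j'|^{1/2}}\ ,\qquad
\mu_F=\prod_{l<q}\frac{(y_q'-y_l')^4}{(y_q-y_l')^2(y_q'-y_l)^2}\ ,\\
\mu_{BF}=\prod_{q=1}^{k_2}
\frac{\prod_{p}(y_q'-x_p)\,\prod_{j}(y_q-x_j')}{\prod_{j}(y_q'-x_j')^2}\ .
\end{gathered}
\label{measure}
\end{equation}
\end{theorem}

These are Eqs.~(3.1) to~(3.7) of Ref.~\cite{GK2}, in the numbering of the
preprint. The products printed there have to be read as in its Eq.~(4.3):
each factor of $\mu_{BF}$ is counted once, and the vanishing factors
$(y_q-y_q')^2$ are omitted from the denominator of $\mu_F$. With our
normalization, the constant prefactor is unity. Any other normalization
multiplies the right hand side by a constant independent of $s$ and $r$.

The conditions on $s$ only ensure that the measure is defined. For $k_1=1$,
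the measure is also regular at $y_q=x_1$, and the formula extends to this
point by continuity.

In the interior of the domain, $s'$ again satisfies the hypotheses. Hence, the
formula can be iterated. With $s^{(0)}=s$, and with $r_{n1}$ and $r_F$ denoting
the bosonic entries and the fermionic block of $r$, we obtain the iterated
integral
\begin{equation}
\Phi_{k_12k_2}(s,r)=\int\prod_{n=1}^{k_1}
\left[d\mu(s^{(n)},s^{(n-1)})\,
e^{i(\trg s^{(n-1)}-\trg s^{(n)})r_{n1}}\right]
\Phi_{0\,2k_2}(s^{(k_1)},r_F)\ .
\end{equation}
The last factor is the ordinary matrix Bessel function of $\USp(2k_2)$. The
level $n=k_1$ is a pure Grassmann integral. It is needed, although it is not
displayed in Eq.~(3.8) of Ref.~\cite{GK2}.

\subsection{Derivation}
\label{deriv}

We use two rational functions of a complex variable $z$,
\begin{equation}
D_s(z)=\detg(z-s)=\frac{\prod_p(z-x_p)}{\prod_q(z-y_q)^2}\ ,\qquad
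R_v(z)=v^\dagger\frac{1}{z-s}\,v\ .
\end{equation}
Put $\sigma=\gamma(v)^{-1}s\gamma(v)$, and let $\widetilde\sigma$ be the
corner obtained by deleting its first row and column. Since $r$ is diagonal,
Eq.~\eqref{fubini} gives
$\trg u^{-1}sur=\sigma_{11}r_{11}+\trg h^{-1}\widetilde\sigma h\widetilde r$.
Integrating over $h$, we find
\begin{equation}
\Phi_{k_12k_2}(s,r)=\int f(v)\,d\mu(v)\ ,\qquad
f(v)=e^{i\sigma_{11}r_{11}}\,
\Phi_{(k_1-1)2k_2}(\widetilde\sigma,\widetilde r)\ .
\label{column}
\end{equation}
A different choice of $\gamma$ only conjugates $\widetilde\sigma$. Thus, $f$
is a smooth function on the whole supersphere.

Suppose that a point $v$ of the supersphere satisfies
\begin{equation}
R_v(z)=\frac{D_{s'}(z)}{D_s(z)}
\label{GT}
\end{equation}
for a matrix~\eqref{sprime} with $x_j<x_j'<x_{j+1}$. Now $R_v(z)$ is the
$(1,1)$ entry of $(z-\sigma)^{-1}$. By the Schur complement formula, this
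entry equals $\detg(z-\widetilde\sigma)/D_s(z)$. Therefore
\begin{equation}
\detg(z-\widetilde\sigma)=\detg(z-s')\ .
\label{char}
\end{equation}
It follows by ordinary perturbation theory that $\widetilde\sigma$ is conjugate
to $s'$ under $\UOSp((k_1-1)/2k_2)$, see App.~\ref{appB}. In particular,
$\sigma_{11}=\trg\sigma-\trg\widetilde\sigma=\trg s-\trg s'$, and
\begin{equation}
f(v)=\exp\bigl(i(\trg s-\trg s')r_{11}\bigr)\,
\Phi_{(k_1-1)2k_2}(s',\widetilde r)\ .
\label{value}
\end{equation}
This is the integrand of Eq.~\eqref{main}. It remains to write the integral
over the supersphere in terms of vectors satisfying Eq.~\eqref{GT}.

\subsection{Invariant Measure}
\label{inv}

For $k_2=0$, the answer is classical. Let $\omega\in\mathbb R^{k_1}$ be a unit
vector with no vanishing component. The zeros $x_j'$ of $R_\omega$ strictly
interlace the $x_p$, and
\begin{equation}
R_\omega(z)=\frac{\prod_j(z-x_j')}{\prod_p(z-x_p)}\ ,\qquad
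\int F\bigl(x'(\omega)\bigr)\,d\mu(\omega)=\int F(x')\,\mu_B\,d[x']
\label{DA}
\end{equation}
for bounded measurable $F$, see App.~\ref{appC}.

We now add one fermionic eigenvalue. Let $s$ be of the form~\eqref{s}, with
any number of fermionic eigenvalues, and let $v$ be a supervector of the same
dimension, not necessarily normalized. Let the body of $y$ lie outside
$[x_1,x_{k_1}]$ and differ from the bodies of the $y_q$. With a new pair
$\xi,\xi^*$, we put $\eta=|\xi|^2$, $y'=y+\eta$, $A=(s-y)^{-1}$ and
\begin{equation}
\widehat s=\diag(s,y1_2)\ ,\qquad
\widehat v=\bigl((1+\eta A)v,\ R_v(y)\,\xi,\ \xi^*\bigr)\ .
\label{hat}
\end{equation}
We notice that $R_v(y)$ is invertible whenever the body of $v$ is non--zero.
Indeed, its body is that of $\sum_pv_p^2/(y-x_p)$, and the bodies of the
$1/(y-x_p)$ all lie strictly on one side of a line through the origin.

\begin{lemma}
The function $R_{\widehat v}$, formed with $\widehat s$, is
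\begin{equation}
R_{\widehat v}(z)=\left(\frac{z-y}{z-y'}\right)^2R_v(z)\ .
\label{L1}
\end{equation}
In particular, $\widehat v^\dagger\widehat v=v^\dagger v$. For every smooth
function $F$ on the enlarged supersphere,
\begin{equation}
\int F(w)\,d\mu(w)=\int F(\widehat v)\,J\,d[\xi]\,d\mu(v)\ ,\qquad
J=\frac{R_v(y)\,D_s(y)}{R_v(y')^2\,D_s(y')}\ .
\label{L2}
\end{equation}
\end{lemma}

\begin{proof}
By partial fractions,
$v^\dagger A(z-s)^{-1}v=\bigl(R_v(z)-R_v(y)\bigr)/(z-y)$. Since $\eta^2=0$,
\[
R_{\widehat v}(z)=R_v(z)+2\eta\,\frac{R_v(z)-R_v(y)}{z-y}
+\frac{2\eta R_v(y)}{z-y}=\left(1+\frac{2\eta}{z-y}\right)R_v(z)\ .
\]
By Eq.~\eqref{idea}, this is Eq.~\eqref{L1}. Comparing the coefficients of
$1/z$ at infinity gives $\widehat v^\dagger\widehat v=v^\dagger v$.

Let $L=\sum_kA_{kk}v_k\,\partial/\partial v_k$, where $v_k$ runs over all
components of $v$ and derivatives act from the left. For any function
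$\varphi$ we have
\begin{equation}
\varphi\bigl((1+\eta A)v\bigr)=\varphi+\eta L\varphi\ ,\qquad
(L+\trg A)\varphi=\sum_k\pm A_{kk}\frac{\partial}{\partial v_k}(v_k\varphi)\ ,
\label{div}
\end{equation}
with the minus sign for anticommuting components. We abbreviate
$R=R_v(y)=-v^\dagger Av$. Then $LR=-2v^\dagger A^2v=2\,\partial R/\partial y$,
and the logarithmic derivative of $D_s$ at $y$ is $-\trg A$. Hence, the
expansion of $J$ in $\eta$ reads
\begin{equation}
J=\frac1R+\eta\,(L+\trg A)\frac1R\ .
\label{Jexp}
\end{equation}

Extend $F$ smoothly off the supersphere, write $w=(v,\alpha,\alpha^*)$, and
expand
\[
g(w)=\delta(1-w^\dagger w)F(w)=g_0(v)+|\alpha|^2g_1(v)+\cdots\ .
\]
The omitted terms are linear in $\alpha,\alpha^*$ and contribute to neither
side of Eq.~\eqref{L2}. The left hand side is $\int g_1\,d[v]$. Because
$\widehat v^\dagger\widehat v=v^\dagger v$, the right hand side is
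$\int g(\widehat v)J\,d[\xi]\,d[v]$, where
$g(\widehat v)=g_0+\eta(Lg_0+Rg_1)+\cdots$. Multiplying by Eq.~\eqref{Jexp}
and taking the coefficient of $\eta$, we obtain
\[
\int g(\widehat v)\,J\,d[\xi]=g_1+(L+\trg A)\frac{g_0}{R}\ .
\]
By Eq.~\eqref{div}, the last term is a total derivative on flat superspace.
In the commuting variables, $g_0$ is a distribution supported on the unit
sphere, near which $1/R$ is smooth. Thus, $g_0/R$ is well defined and has
compact support, and the total derivative integrates to zero.
\end{proof}

To finish the proof of the theorem, let $s_{[q]}$ and $s'_{[q]}$ be the
matrices $s$ and $s'$ with only the first $q$ fermionic eigenvalues retained.
Starting from $v_{[0]}=\omega$, we construct $v_{[q]}$ from $v_{[q-1]}$ by
Eq.~\eqref{hat}, using $s_{[q-1]}$, $y_q$ and $\xi_q$. Let $J_q$ be the
corresponding weight. Applying Eq.~\eqref{L2} for $q=k_2,\ldots,1$ gives
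\begin{equation}
\int f(v)\,d\mu(v)=\int f(v_{[k_2]})\,J_1\cdots J_{k_2}\,d[\xi]\,d\mu(\omega)\ .
\label{all}
\end{equation}
The integrand is smooth on the ordinary unit sphere, and hence bounded. We may
discard the null set on which a component of $\omega$ vanishes. Then
Eqs.~\eqref{DA} and~\eqref{L1} yield
\begin{equation}
R_{v_{[q]}}(z)=\frac{D_{s'_{[q]}}(z)}{D_{s_{[q]}}(z)}\ ,\qquad
q=0,\ldots,k_2\ .
\label{Rq}
\end{equation}
For $q=k_2$, this is Eq.~\eqref{GT}, so $f(v_{[k_2]})$ is given by
Eq.~\eqref{value}. Inserting Eq.~\eqref{Rq} into the definition of $J$, we find
\begin{equation}
\begin{split}
J_q&=\frac{D_{s'_{[q-1]}}(y_q)\,D_{s_{[q-1]}}(y_q')}{D_{s'_{[q-1]}}(y_q')^2}\\
&=\frac{\prod_p(y_q'-x_p)\prod_j(y_q-x_j')}{\prod_j(y_q'-x_j')^2}\
\prod_{l<q}\frac{(y_q'-y_l')^4}{(y_q-y_l')^2(y_q'-y_l)^2}\ .
\end{split}
\end{equation}
Thus, $J_1\cdots J_{k_2}=\mu_{BF}\,\mu_F$. The integrand of Eq.~\eqref{all}
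now depends on $\omega$ only through $x'$, and Eq.~\eqref{DA} replaces
$d\mu(\omega)$ by $\mu_B\,d[x']$. Together with Eq.~\eqref{column}, this
proves the recursion formula~\eqref{main}, and shows that the integral
converges absolutely. \qed

\section{Two Examples}
\label{ex}

The following checks are not part of the proof. For $k_1=k_2=1$ and
$r=\diag(r_{11},\rho1_2)$, the measure is $(y_1'-x_1)\,d[\xi]$ and
$\Phi_{02}(s',\widetilde r)=\exp(-2iy_1'\rho)$. The recursion gives
\begin{equation}
\Phi_{12}(s,r)=\bigl(1-2i(x_1-y_1)(r_{11}-\rho)\bigr)\exp(i\trg sr)\ .
\end{equation}
The same result follows directly from Eq.~\eqref{column}, in which
$\sigma_{11}=x_1+2(y_1-x_1)|\alpha|^2$ and the integration over $v_1$ leaves
the weight $1+|\alpha|^2$.

For $k_1=1$ and $k_2=2$, the factor $\mu_F$ enters. It equals
$1+2(|\xi_1|^2-|\xi_2|^2)/(y_1-y_2)$, so that
\begin{equation}
\int d\mu(s',s)=\int(y_1'-x_1)(y_2'-x_1)\,\mu_F\,d[\xi]=3\ .
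\end{equation}
This agrees with the volume
$\int(1-2|\alpha_1|^2-2|\alpha_2|^2)^{-1/2}d[\alpha]=3$ obtained from
Eq.~\eqref{sphere}.

\section{Summary and Conclusion}
\label{sum}

We proved the recursion formula for all $k_1\ge1$ and $k_2\ge0$. Its measure is
the Dixon--Anderson measure times one weight $J$ for each fermionic eigenvalue.
The solutions of the Gelfand--Tzetlin equations found in Ref.~\cite{GK2} are
not needed, but they can be read off as the residues of Eq.~\eqref{GT}.
Boundary terms cannot arise, because all nilpotent shifts are made in flat
space, before the interlacing domain is introduced by an ordinary change of
variables. We never divide by the volume of a supergroup, so the cases in which
it vanishes are included.

\appendix

\section{Factorization of the Invariant Measure}
\label{appA}

Equation~\eqref{fubini} is the Fubini formula for a homogeneous superspace; see
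Alldridge and Hilgert~\cite{AH} for the general theory. In our case it is seen
directly. Where the body of $v_1$ is not $1$, take the reflection
$\gamma(v)=1-nn^\dagger/(1-v_1)$ with $n=v-e_1$. It maps the first basis vector
$e_1$ to $v$. Where the body of $v_1$ is not $-1$, take the reflection for $-v$
and change the sign of its first column. The stabilizer of $e_1$ is
$\UOSp((k_1-1)/2k_2)$, so $(v,h)$ parametrizes the group over each of these two
regions.

A change of $\gamma$ translates $h$ from the left. Hence, $d\mu(v)\,d\mu(h)$ is
a globally defined, non--zero density. Left multiplication by a group element
$u_0$ maps $v$ to $u_0v$ and again translates $h$ from the left. Since $u_0$
preserves $v^\dagger v$ and $d[v]$, the density is left invariant. A left
invariant density is determined by its value at the identity. Thus, it equals
$d\mu(u)$ up to a constant.

\section{Diagonalization of the Corner}
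\label{appB}

We show that Eq.~\eqref{char} makes $\widetilde\sigma$ conjugate to $s'$. The
argument is the usual diagonalization of a generic supermatrix,
cf.~Ref.~\cite{BER}. By the choice of $\gamma$, the fermionic block of
$\widetilde\sigma$ has the same body as that of $s'$. The body of the bosonic
block is real symmetric, and its eigenvalues are the $x_j'$ by
Eq.~\eqref{char}. Conjugating with an element of $O(k_1-1)$, we therefore
obtain a matrix $X=X^\dagger$ with the same body as $s'$.

Write $s'=\sum_jt_jP_j$, where the $P_j$ project onto the $1\times1$ bosonic
and the $2\times2$ fermionic blocks. The $t_j$ have distinct bodies. The
adjoint of a fermionic $2\times2$ diagonal block is its adjugate, so such a
block is scalar if it is self--adjoint. Thus, $X=\sum_jd_jP_j+N$, where $d_j$
has the same body as $t_j$ and $N$ has vanishing diagonal blocks. The entries
of $N$ lie in $I^a$ for some $a\ge1$, where $I$ is the ideal of nilpotents. The
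matrix
\[
K=\sum_{j\ne l}\frac{P_jNP_l}{d_l-d_j}
\]
satisfies $K^\dagger=-K$ and $[\sum_jd_jP_j,K]=-N$. Hence, $e^K$ is in the
group, and $e^{-K}Xe^K\equiv\sum_jd_jP_j$ modulo $I^{2a}$. After finitely many
repetitions, $N=0$. The logarithmic derivative of Eq.~\eqref{char} then reads
\[
\sum_j\frac{\trg P_j}{z-d_j}=\sum_j\frac{\trg P_j}{z-t_j}\ ,\qquad
\trg P_j\in\{1,-2\}\ .
\]
Multiplying by $z$ and taking the residue at the body of $t_j$ gives $d_j=t_j$.

\section{The Measure in Ordinary Space}
\label{appC}

We recall Anderson's proof~\cite{And} of Eq.~\eqref{DA}. Put $a_p=\omega_p^2$.
Summing over the signs of the $\omega_p$ turns $d\mu(\omega)$ into
$\prod_{p=1}^{k_1}a_p^{-1/2}\,da_1\cdots da_{k_1-1}$ on the simplex $a_p>0$,
$\sum_pa_p=1$. The function $R_\omega(z)=\sum_pa_p/(z-x_p)$ has one zero $x_j'$
in each interval $(x_j,x_{j+1})$ and behaves as $1/z$ at infinity. This gives
the product form in Eq.~\eqref{DA}, whose residues are
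\[
a_p=\frac{\prod_j(x_p-x_j')}{\prod_{l\ne p}(x_p-x_l)}\ .
\]
Conversely, for any strictly interlacing $x'$, these numbers are positive and
add up to one. Thus, $x'\mapsto a$ is a bijection onto the open simplex. Let
$\Delta(x)=\prod_{p<l}(x_l-x_p)$. Since
$\partial a_p/\partial x_j'=-a_p/(x_p-x_j')$, Cauchy's determinant gives
\[
\left|\det\left[\frac{\partial a_p}{\partial x_j'}\right]_{p,j<k_1}\right|
=\frac{\Delta(x')}{\Delta(x)}\ ,\qquad\text{while}\qquad
\prod_{p=1}^{k_1}a_p^{-1/2}=\frac{\Delta(x)}{\prod_{p,j}|x_p-x_j'|^{1/2}}\ .
\]
The product of these two expressions is $\mu_B$.

\end{document}
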